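\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ball}{\mathbb B}
\newcommand{\bch}{\bar{\mathcal H}}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\mathbf w}
\newcommand{\BB}{\mathbf B}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{uha}{Uniform Hypoellipticity Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

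\title{A Short Proof of the Local Estimates for Hypoelliptic Differential Equations driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rough differential equation with uniformly hypoelliptic vector fields, driven by a fractional Brownian motion with Hurst parameter $H>1/4$. Geng, Ouyang and Tindel proved that near the starting point, the density of the solution at time $t$ is bounded below by a constant times the inverse volume of the control ball of radius $t^H$. We give a short proof of this theorem and of the accompanying estimates on the control distance. It rests on the inverse function theorem and the Cameron-Martin formula, and needs no estimate from Malliavin calculus. The same argument yields a Gaussian lower bound between nearby points.
\end{abstract}

\tableofcontents

\section{Introduction.}

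This introduction has three parts. Section \ref{sec:background} puts the problem in context, and Section \ref{sec:results} contains the statements. Section \ref{sec:strategy} explains how the proof works and where its ingredients come from.

\subsection{Background and motivation.}\label{sec:background}

The small time behavior of a hypoelliptic diffusion is governed by the geometry of its vector fields. A precise form of this principle is found in the work of Kusuoka and Stroock \cite{KS87}: near the diagonal, the transition density is comparable to the inverse volume of a sub-Riemannian ball of radius $\sqrt t$. One may ask how much of this survives when the noise is not Markovian. The standard test case is the equation
\begin{equation}\label{eq:sde}
dX_t=\sum_{i=1}^dV_i(X_t)\,dB^i_t,\qquad X_0=x\in\R^N,\qquad 0\le t\le1,
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$. It is solved by rough path theory (cf. \cite{Lyons98,CQ02}). Under H\"ormander's condition the solution has a smooth density (cf. \cite{BH07,CF10,CHLT15}). Upper bounds for the density were obtained in \cite{BNOT16}, and its logarithmic asymptotics in \cite{BOZ15}.

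The fractional counterpart of the Kusuoka-Stroock lower bound is due to Geng, Ouyang and Tindel \cite{GOT19,GOT22}. Their proof, the only one we know of, is long. Control paths are built by an infinite iteration, and their Cameron-Martin norms are estimated by fractional calculus. A lower bound on the density of the signature of $B$ is then transferred to a Taylor approximation of $X_t$, by disintegration along submanifolds. Finally the approximate and true densities are compared by Fourier analysis. This last step calls for expansions of high order, together with Malliavin estimates whose exponents do not depend on that order.

Our purpose is to recover the results of \cite{GOT19,GOT22} without these constructions. We derive them from a single deterministic statement, Proposition \ref{prop:factor} below.

\subsection{Statement of main results.}\label{sec:results}

Let $\mathcal A_1(l)$ be the set of nonempty words of length at most $l$ in the letters $1,\dots,d$. For $\alpha=(i_1,\dots,i_n)$ we write $V_{[\alpha]}\triangleq[V_{i_1},[\dots,[V_{i_{n-1}},V_{i_n}]\dots]]$. The following hypothesis is in force throughout.

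\begin{uha}
The vector fields $V_1,\dots,V_d$ are of class $C_b^\infty$, that is, smooth and bounded together with all their derivatives. Moreover, for some integer $l_0\ge1$,
\begin{equation}\label{eq:hypo}
\inf_{x\in\R^N}\ \inf_{|\zeta|=1}\ \sum_{\alpha\in\mathcal A_1(l_0)}\langle V_{[\alpha]}(x),\zeta\rangle^2>0 .
\end{equation}
\end{uha}

We write $p(t,x,\cdot)$ for the continuous density of $X_t$, which exists by \cite{CHLT15}. It will be estimated in terms of the following function.

\begin{defn}
Let $\bch$ be the Cameron-Martin space of $B$. For $h\in\bch$, let $\Phi(x;h)$ be the value at time $1$ of the solution to \eqref{eq:sde} with $h$ in place of $B$. The \textit{control distance function} and its balls are
\[
d(x,y)=d_H(x,y)\triangleq\inf\{\|h\|_{\bch}:\Phi(x;h)=y\},\qquad
B_d(x,r)\triangleq\{y:d(x,y)<r\}.
\]
\end{defn}

The first result describes $d$ at small scales. It combines Theorems 1.2 and 1.3 of \cite{GOT22}.

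\begin{thm}\label{thm:distance}
There is $\kappa>0$, depending only on $l_0$ and the vector fields, with the following property. For $H,H'\in(1/4,1)$ there are constants $C=C(H,l_0,V)$ and $C'=C'(H,H',l_0,V)$ such that, whenever $|x-y|<\kappa$,
\[
C^{-1}|x-y|\le d_H(x,y)\le C|x-y|^{1/l_0}
\qquad\text{and}\qquad
d_H(x,y)\le C'd_{H'}(x,y).
\]
In particular, each $d_H$ is locally equivalent to the sub-Riemannian distance $d_{1/2}$.
\end{thm}

We now come to the main theorem.

\begin{thm}\label{thm:density}
There are constants $c,C,\tau_0>0$, depending only on $H,l_0$ and the vector fields, such that
\begin{equation}\label{eq:gauss}
p(t,x,y)\ge\frac{c}{|B_d(x,t^H)|}\exp\Big(-\frac{C\,d(x,y)^2}{t^{2H}}\Big)
\end{equation}
whenever $0<t^H\le\tau_0$ and $d(x,y)\le\tau_0$. In particular, with $\tau\triangleq\tau_0^{1/H}$,
\begin{equation}\label{eq:local}
p(t,x,y)\ge\frac{c\,e^{-C}}{|B_d(x,t^H)|}\qquad\text{whenever}\quad d(x,y)\le t^H\ \text{ and }\ t<\tau .
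\end{equation}
\end{thm}

Estimate \eqref{eq:local} is Theorem 1.6 of \cite{GOT22}. Lower bounds of Gaussian type are left there as a future project. Estimate \eqref{eq:gauss} gives such a bound for nearby points, and takes no more work than \eqref{eq:local}.

For completeness we also recover the remaining result of \cite{GOT22}, Theorem 1.5, without its assumption that the vector fields span a distribution of constant rank. See \cite{BNOT16,IP20} for other results on positivity.

\begin{thm}\label{thm:positive}
We have $p(t,x,y)>0$ for all $t\in(0,1]$ and $x,y\in\R^N$.
\end{thm}

\subsection{Strategy and outlook.}\label{sec:strategy}

Let $\g$ be the free nilpotent Lie algebra of step $l_0$. The Taylor expansion of \eqref{eq:sde} defines a polynomial map $F_x:\g\to\R^N$. We translate the driving path by a fixed family of smooth paths $k_\theta$, indexed by a ball of $\g$, and make three observations.

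\smallskip\noindent\emph{(i)} The Taylor remainder can be removed. For a driver of size $\ep$ the remainder is of order $\ep^{l_0+1}$, while the smallest scale in $\g$ is $\ep^{l_0}$. Since $F_x$ is a submersion, the remainder can be absorbed in the argument of $F_x$. Hence the solution, as a function of $\theta$, is \emph{exactly} $F_x$ composed with a dilation and with a map close to the identity.

\smallskip\noindent\emph{(ii)} By averaging the Cameron-Martin formula over $\theta$, we deduce that the law of $X_t$ dominates a multiple of the image under $F_x$ of Lebesgue measure on a box.

\smallskip\noindent\emph{(iii)} By the pigeonhole principle, this image measure is large near some point of $B_d(x,t^H)$. Appending a control path carries that mass to $y$. By \emph{(i)} again, doing so only enlarges the box.

\smallskip
Several ingredients are borrowed. The map $F_x$, the correction map of Lemma \ref{lem:absorb}, and the idea of moving between fibers of $F_x$ by appending a path go back to \cite{KS87}, and are central in \cite{GOT19,GOT22}. Lifting to a free nilpotent algebra is due to Rothschild and Stein \cite{RS76}, and Lemma \ref{lem:ballbox} is an inclusion of the type studied in \cite{NSW85}. Lemma \ref{lem:loops} is classical in control theory, and we prove it by Krener's rank argument \cite{Krener74}. Bounding a density from below through finitely many Cameron-Martin directions is the method used for positivity by Ben Arous and L\'eandre \cite{BL91}. The pigeonhole step is modeled on the usual on-diagonal lower bound for heat kernels.

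The contribution of this paper is the exact factorization in \emph{(i)}, uniform over small rough paths, and the observation that it handles the noise and the control paths alike. Everything specific to the problem is proved below. We quote only general facts on rough paths and fractional Brownian motion, listed in Section \ref{sec:prelim}. The continuity of $p$ serves only to give a meaning to its pointwise values.

We make no quantitative claim for distant points. The behavior there is of a different nature: even for uniformly elliptic equations, $X_1$ may fail to have a Gaussian lower tail (cf. \cite{BGW26}).

\medskip\noindent
\textbf{Organization of the present paper.} Section \ref{sec:prelim} collects the standard tools, and Section \ref{sec:factor} establishes the factorization. Theorem \ref{thm:distance} is proved in Section \ref{sec:distance}. Theorems \ref{thm:density} and \ref{thm:positive} are proved in Section \ref{sec:density}.

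\begin{notation}
We set $l\triangleq l_0$. The Lebesgue measure of a set $A$ is $|A|$, and $\ball(y,r)$ is an open Euclidean ball in $\R^N$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $H$, $l$ and the vector fields. Those of Section \ref{sec:factor} do not depend on $H$.
\end{notation}

\section{Preliminary results.}\label{sec:prelim}

\subsection{Free nilpotent groups and rough paths.}

Let $\g$ be the Lie algebra generated by the basis $\mathrm e_1,\dots,\mathrm e_d$ of $\R^d$ in the truncated tensor algebra $\bigoplus_{n=0}^l(\R^d)^{\otimes n}$. Put $G\triangleq\exp\g$ and $m\triangleq\dim\g$. The dilation $\delta_r$ multiplies tensors of degree $n$ by $r^n$. Its determinant on $\g$ is $r^\nu$ for some positive integer $\nu$. We give $\g$ a Euclidean norm for which the different degrees are orthogonal, and define the \textit{boxes}
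\[
Q_r\triangleq\delta_r\{v\in\g:|v|\le1\}.
\]
They increase with $r$, and $|Q_r|=r^\nu|Q_1|$. The \textit{Taylor map} at $x$ is
\[
F_x(v)\triangleq x+\sum_{\alpha\in\mathcal A_1(l)}(\exp v)^\alpha\,V_{(\alpha)}(x),\qquad v\in\g .
\]
Here, for $\alpha=(i_1,\dots,i_n)$, the number $(\exp v)^\alpha$ is the coefficient of $\mathrm e_{i_1}\otimes\dots\otimes\mathrm e_{i_n}$ in $\exp v$, and $V_{(\alpha)}$ is the differential operator $V_{i_1}\cdots V_{i_n}$ applied to the identity map. Thus $F_x-x$ is a polynomial which vanishes at $0$ and whose coefficients are bounded uniformly in $x$.

By a \textit{rough path} we mean a geometric $4$-rough path on $[0,1]$, that is, a limit of lifted Lipschitz paths in $4$-variation. This one class serves for all $H>1/4$. We write $\|\w\|$ for the $4$-variation of $\w$ in the Carnot-Carath\'eodory metric. It is invariant under reparametrization and time reversal, and subadditive under concatenation. The dilation of $\w$ by $\ep$ is denoted by $\ep\w$, so that $\|\ep\w\|=\ep\|\w\|$. We write $U(\w)\in\g$ for the logarithm of the signature of $\w$ truncated at order $l$, and $\Phi(x;\w)$ for the value at time $1$ of the solution to \eqref{eq:sde} driven by $\w$.

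We need the following facts, none of which involves hypoellipticity.

\begin{itemize}
\item[(R1)] \cite[Chapter 9]{FV10}. The iterated integrals of any given order are continuous functions of the rough path, bounded on bounded sets. For a smooth path $k$, the pairing $w\mapsto(w,k)$ extends continuously to rough paths and preserves bounded sets. This defines in particular the translation $\w+k$. A continuous path $h$ of finite $q$-variation, $q<2$, has a canonical lift, still denoted by $h$, and $\|h\|\le C_q\|h\|_{q\text{-var}}$.

\item[(R2)] \cite[Chapter 10 and Proposition 11.11]{FV10}. For any $C_b^\infty$ vector fields, $\Phi$ is continuous and $\Phi(\cdot\,;\w)$ is a smooth diffeomorphism. Its derivatives of each positive order are bounded, uniformly for $\w$ in a bounded set. Reparametrizing a driver does not change this map, concatenating drivers composes the maps, and reversing a driver inverts the map.

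\item[(R3)] \cite[Corollary 10.15]{FV10}. For fixed $x$ and $\w$ we have
\[
\Phi(x;\ep\w)=F_x(\delta_\ep U(\w))+o(\ep^l)\qquad\text{as }\ep\downarrow0.
\]
\end{itemize}

Smooth dependence on parameters is a consequence of smooth dependence on the initial point.

\begin{lem}\label{lem:smooth}
Let $k_\theta=k_0+\sum_{j=1}^m\theta_jk^j$ be an affine family of smooth paths, with $\theta$ in a closed ball $\Theta$. For $\|\w\|\le1$, the maps
\[
(\ep,\sigma,\theta)\mapsto\Phi\big(x;\ep(\sigma\w+k_\theta)\big)
\qquad\text{and}\qquad
(\sigma,\theta)\mapsto U(\sigma\w+k_\theta)
\]
are smooth for $\ep,\sigma\in[0,1]$ and $\theta\in\Theta$. Their derivatives of each positive order are bounded uniformly in $x$ and $\w$.
\end{lem}

\begin{proof}
By (R1), the joint lift $\mathbf z$ of $(\w,k_0,k^1,\dots,k^m)$ stays in a bounded set. The second map is a polynomial whose coefficients are polynomials in the iterated integrals of $\mathbf z$, which settles its case.

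The first map is the terminal value of $Y$ in the system
\[
dY=\ep\sum_{i=1}^dV_i(Y)\Big(\sigma\,dw+dk_0+\sum_{j=1}^m\theta_j\,dk^j\Big)^i,\qquad d\ep=0,\quad d\sigma=0,\quad d\theta=0,
\]
driven by $\mathbf z$ and started at $(x,\ep,\sigma,\theta)$. This is clear for Lipschitz $w$, and follows in general by continuity. After a cutoff in $(\ep,\sigma,\theta)$ the vector fields of the system are $C_b^\infty$, so (R2) applies.
\end{proof}

We use the inverse function theorem in the following form.

\begin{lem}\label{lem:ift}
Let $\phi:\{\theta\in\g:|\theta|\le4\rho\}\to\g$ be a $C^1$ map with $|\phi(0)|\le\rho$ and $\|D\phi-\Id\|\le1/2$. Then $\phi$ is injective and $2^{-m}\le|\det D\phi|\le2^m$. Its image contains $\{|v|\le\rho\}$ and is contained in $\{|v|\le8\rho\}$.
\end{lem}

\begin{proof}
The map $\theta\mapsto\theta-\phi(\theta)$ is $\frac12$-Lipschitz. Hence $\phi$ is injective and $|\phi|\le7\rho$. The singular values of $D\phi$ lie in $[1/2,3/2]$. If $|v|\le\rho$, then $\theta\mapsto v+\theta-\phi(\theta)$ is a contraction of $\{|\theta|\le4\rho\}$ into itself, and its fixed point solves $\phi(\theta)=v$.
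\end{proof}

\subsection{Fractional Brownian motion.}

We list what is needed about $B$. Fact (F4) is used only for Theorem \ref{thm:positive}.

\begin{itemize}
\item[(F1)] \cite{CQ02}, \cite[Chapter 15]{FV10}. The process $B$ has a canonical rough path lift $\BB$. By self-similarity, $X_t$ has the same law as $\Phi(x;t^H\BB)$.

\item[(F2)] \cite{DU99,FV06}. We have $\bch=I_{0^+}^{H+1/2}(L^2([0,1];\R^d))$, where $I_{0^+}^\gamma$ is the fractional integral of order $\gamma$. In particular $\bch$ contains every smooth path $k$ vanishing near time $0$, since $k=I_{0^+}^{H+1/2}I_{0^+}^{3/2-H}\ddot k$. Moreover, $\bch$ embeds continuously in the paths of finite $q$-variation for some $q<2$. By (R1), there is thus a constant $C_*$ such that
\[
\|h\|\le C_*\|h\|_{\bch},\qquad h\in\bch .
\]

\item[(F3)] The Cameron-Martin formula holds at the level of the lift (cf. \cite[Chapter 15]{FV10}). Namely, let $I$ be the linear isometry from $\bch$ onto the first chaos. For smooth $k\in\bch$ and measurable $f\ge0$,
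\[
\E[f(\BB)]=\E\Big[f(\BB+k)\exp\Big(-I(k)-\tfrac12\|k\|_{\bch}^2\Big)\Big].
\]

\item[(F4)] By the support theorem in \cite[Chapter 15]{FV10}, $\PP(\|\BB\|<\sigma)>0$ for every $\sigma>0$.
\end{itemize}

\section{An exact factorization through the Taylor map.}\label{sec:factor}

This section is deterministic. We first construct the paths $k_\theta$ and the map which absorbs the Taylor remainder, and then combine the two.

\subsection{Preliminary results.}

\begin{lem}\label{lem:loops}
There is an affine family $(k_\theta)_{\theta\in\g}$ of smooth paths starting at $0$, with $\dot k_\theta$ supported in $(0,1/2)$, such that:

\noindent(i) $\Phi(x;\ep k_0)=x$ for all $x$ and $\ep$;

\noindent(ii) the map $\psi(\theta)\triangleq U(k_\theta)$ satisfies $\psi(0)=0$ and $D\psi(0)=\Id$.
\end{lem}

\begin{proof}
For $\xi\in(\R^d)^n$ put $\pi_n(\xi)\triangleq\exp(\xi_1)\otimes\dots\otimes\exp(\xi_n)\in G$. Choose $n$ and $\bar\xi$ so that the rank of $D\pi_n(\bar\xi)$ is maximal, among all $n$ and all points. The rank is then constant near $\bar\xi$, so $\pi_n$ maps a small neighborhood $O$ of $\bar\xi$ onto a submanifold $\Sigma$ of $G$.

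For $\xi\in O$, the range of $D\pi_{n+1}(\xi,0)$ contains the tangent space of $\Sigma$ at $\pi_n(\xi)$. It also contains the values at that point of the left invariant vector fields generated by $\mathrm e_1,\dots,\mathrm e_d$. By maximality, these vector fields are tangent to $\Sigma$, and hence so are their brackets. Since $\mathrm e_1,\dots,\mathrm e_d$ generate $\g$, we conclude that $D\pi_n(\bar\xi)$ is surjective.

Take smooth functions $\beta_1,\dots,\beta_{2n}$ which increase from $0$ to $1$, with derivatives supported in successive disjoint subintervals of $(0,1/2)$. Define
\[
\gamma_\xi\triangleq\sum_{j=1}^n\xi_j\beta_j-\sum_{j=1}^n\bar\xi_j\beta_{2n+1-j}.
\]
By Chen's identity, the signature of $\gamma_\xi$ is $\pi_n(\xi)\otimes\pi_n(\bar\xi)^{-1}$. Thus $\xi\mapsto U(\gamma_\xi)$ vanishes at $\bar\xi$, and its differential there has a linear right inverse $T$. Set $k_\theta\triangleq\gamma_{\bar\xi+T\theta}$, which gives (ii). The path $k_0$ runs along a broken line and then retraces it, which gives (i).
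\end{proof}

We fix this family from now on. Multiplying the norm of $\g$ by a constant, we may assume that
\begin{equation}\label{eq:Theta}
\|D\psi-\Id\|\le1/4\qquad\text{on}\quad\Theta\triangleq\{\theta\in\g:|\theta|\le4\}.
\end{equation}
The paths $k_\theta$ do not move after time $1/2$, which leaves room to append a control. For a path $h$ of finite $q$-variation, $q<2$, starting at $0$, let $\hat h_t\triangleq h_{(2t-1)^+}$. Then $\|\hat h\|=\|h\|$ and
\begin{equation}\label{eq:append}
\Phi\big(x;\ep(\ep^{-1}\hat h+k_\theta)\big)=\Phi\big(\Phi(x;\ep k_\theta);h\big).
\end{equation}

The next lemma is where the assumption \eqref{eq:hypo} enters.

\begin{lem}\label{lem:absorb}
There are $r_0>0$ and smooth maps $\Psi_x(v,\zeta)\in\g$, defined for $v\in\g$ and $\zeta\in\R^N$ with $|v|,|\zeta|\le r_0$, such that
\[
\Psi_x(v,0)=v\qquad\text{and}\qquad F_x(\Psi_x(v,\zeta))=F_x(v)+\zeta .
\]
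Their first and second derivatives are bounded uniformly in $x$.
\end{lem}

\begin{proof}
Let $J_x\triangleq DF_x(0)$, so that $J_xv=\sum_\alpha v^\alpha V_{(\alpha)}(x)$. The assignment $\mathrm e_{i_1}\otimes\dots\otimes\mathrm e_{i_n}\mapsto V_{i_1}\cdots V_{i_n}$ respects products, hence commutators. Therefore $J_x$ sends the bracket $[\mathrm e_{i_1},[\dots,[\mathrm e_{i_{n-1}},\mathrm e_{i_n}]\dots]]$ to $V_{[\alpha]}(x)$ for $\alpha=(i_1,\dots,i_n)\in\mathcal A_1(l)$. By \eqref{eq:hypo} we get $|J_x^*\zeta|\ge c|\zeta|$, so the right inverse $J_x^+\triangleq J_x^*(J_xJ_x^*)^{-1}$ is bounded uniformly in $x$. Put
\[
\chi_x(v)\triangleq v+J_x^+\big(F_x(v)-x-J_xv\big),\qquad\text{so that}\qquad F_x=x+J_x\chi_x .
\]
The polynomial $\chi_x$ has uniformly bounded coefficients, with $\chi_x(0)=0$ and $D\chi_x(0)=\Id$. By Lemma \ref{lem:ift}, it has a local inverse on a ball around $0$ which does not depend on $x$. The first two derivatives of this inverse are uniformly bounded. For small $r_0$, the map $\Psi_x(v,\zeta)\triangleq\chi_x^{-1}(\chi_x(v)+J_x^+\zeta)$ has the required properties.
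\end{proof}

\subsection{The factorization.}

\begin{prop}\label{prop:factor}
There is $\eta\in(0,1\wedge r_0)$, depending only on $l$ and the vector fields, with the following property. For every $x\in\R^N$, every $\ep\in(0,\eta]$ and every rough path $\w$ with $\|\w\|\le\eta$, there is a smooth map $\phi:\Theta\to\g$ such that $|\phi(0)|\le1$, $\|D\phi-\Id\|\le1/2$ and
\begin{equation}\label{eq:factor}
\Phi\big(x;\ep(\w+k_\theta)\big)=F_x\big(\delta_\ep\phi(\theta)\big),\qquad\theta\in\Theta .
\end{equation}
In particular, $Q_1\subseteq\phi(\Theta)\subseteq Q_8$.
\end{prop}

\begin{proof}
Put $u(\theta)\triangleq U(\w+k_\theta)$. Write $\w=\sigma\w'$ with $\sigma=\|\w\|$ and $\|\w'\|\le1$. Lemma \ref{lem:smooth} gives
\begin{equation}\label{eq:u}
\|u-\psi\|_{C^1(\Theta)}\le C\|\w\| .
\end{equation}
The function $\ep\mapsto F_x(\delta_\ep u(\theta))$ is a polynomial of degree at most $l$. By (R3), it is the Taylor polynomial at $\ep=0$ of the left hand side of \eqref{eq:factor}. Taylor's formula with integral remainder and Lemma \ref{lem:smooth} thus yield
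\[
\Phi\big(x;\ep(\w+k_\theta)\big)=F_x(\delta_\ep u(\theta))+\ep^{l+1}R(\theta),\qquad\text{with}\quad\|R\|_{C^1(\Theta)}\le C .
\]
For small $\eta$, both $|\delta_\ep u|$ and $\ep^{l+1}|R|$ are at most $r_0$. We may therefore define
\[
\phi\triangleq\delta_{1/\ep}\Psi_x\big(\delta_\ep u,\ep^{l+1}R\big),
\]
and \eqref{eq:factor} holds by Lemma \ref{lem:absorb}. Since $\Psi_x(v,0)=v$, we have
\[
\phi-u=\ep^{l+1}\delta_{1/\ep}\int_0^1\partial_\zeta\Psi_x\big(\delta_\ep u,s\ep^{l+1}R\big)R\,ds .
\]
The integral is bounded in $C^1(\Theta)$, and the operator norm of $\delta_{1/\ep}$ on $\g$ is at most $\ep^{-l}$. Hence $\|\phi-u\|_{C^1(\Theta)}\le C\ep$. Together with \eqref{eq:u}, this gives $\|\phi-\psi\|_{C^1(\Theta)}\le C\eta$.

Choose $\eta$ so that $C\eta\le1/4$. The bounds on $\phi$ follow from $\psi(0)=0$ and \eqref{eq:Theta}. The last assertion follows from Lemma \ref{lem:ift} with $\rho=1$, as $\{|v|\le8\}\subseteq Q_8$.
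\end{proof}

We record what this means for measures. For fixed $x$ and Borel sets $A\subseteq\R^N$, define
\[
\lambda_r(A)\triangleq\big|Q_r\cap F_x^{-1}(A)\big|,\qquad
\mu_{\ep,\w}(A)\triangleq\big|\{\theta\in\Theta:\Phi(x;\ep(\w+k_\theta))\in A\}\big| .
\]
Note that $\lambda_r$ increases with $r$ and does not involve any driving path.

\begin{cor}\label{cor:measures}
If $0<\ep\le\eta$ and $\|\w\|\le\eta$, then
\[
2^{-m}\lambda_\ep\le\ep^\nu\mu_{\ep,\w}\le2^m\lambda_{8\ep}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:ift}, the map $\delta_\ep\circ\phi$ is injective, with Jacobian between $2^{-m}\ep^\nu$ and $2^m\ep^\nu$. Its image lies between $Q_\ep$ and $Q_{8\ep}$. Now use \eqref{eq:factor} and change variables.
\end{proof}

\section{Local estimate for the control distance function.}\label{sec:distance}

By (F2), the paths $k_\theta$ belong to $\bch$. We fix a constant $a\ge1$, depending on $H$, such that
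\begin{equation}\label{eq:a}
\max_{\theta\in\Theta}\|k_\theta\|_{\bch}<a\qquad\text{and}\qquad2C_*\le a\eta .
\end{equation}

\begin{lem}\label{lem:ballbox}
For all $x\in\R^N$ and $0<\ep\le\eta$,
\[
B_d(x,\ep/a)\subseteq F_x(Q_\ep)\subseteq\{\Phi(x;\ep k_\theta):\theta\in\Theta\}\subseteq B_d(x,a\ep).
\]
\end{lem}

\begin{proof}
Let $y=\Phi(x;h)$ with $\|h\|_{\bch}<\ep/a$. Then $\w\triangleq\ep^{-1}\hat h$ satisfies $\|\w\|\le C_*/a\le\eta$. By \eqref{eq:append}, Lemma \ref{lem:loops} (i) and \eqref{eq:factor},
\[
y=\Phi\big(x;\ep(\w+k_0)\big)=F_x(\delta_\ep\phi(0))\in F_x(Q_\ep).
\]
The second inclusion is Proposition \ref{prop:factor} with $\w=0$. The third follows from \eqref{eq:a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
As in \cite{GOT19}, we compare $d_H$ with a quantity which does not depend on $H$. Set
\[
g(x,y)\triangleq\inf\{r>0:y\in F_x(Q_r)\}.
\]
For $r\le1$ we have $\{|v|\le r^l\}\subseteq Q_r\subseteq\{|v|\le r\}$. If $|x-y|\le r_0$, then $v\triangleq\Psi_x(0,y-x)$ satisfies $F_x(v)=y$ and $|v|\le C|x-y|$. In addition, $F_x(0)=x$ and $F_x$ is Lipschitz on $Q_1$, uniformly in $x$. Hence there is $\kappa>0$, independent of $H$, such that
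\begin{equation}\label{eq:g}
c|x-y|\le g(x,y)\le C|x-y|^{1/l}<\eta\qquad\text{whenever }|x-y|<\kappa .
\end{equation}
For such $x,y$ we have
\[
a^{-1}g(x,y)\le d_H(x,y)\le a\,g(x,y).
\]
Indeed, the upper bound follows from Lemma \ref{lem:ballbox} on letting $\ep$ decrease to $g(x,y)$. If the lower bound failed, any $\ep$ strictly between $a\,d_H(x,y)$ and $g(x,y)$ would contradict the first inclusion of that lemma. Together with \eqref{eq:g}, this proves all the assertions.
\end{proof}

\section{Local lower estimate for the density of the solution.}\label{sec:density}

In this section we fix $x$ and $t\in(0,1]$, and write $s\triangleq t^H$. We first bound the law of $X_t$ from below by a multiple of $\lambda_\ep$. We then bound the measures $\lambda_\ep$ from below near $y$.

\subsection{Step one: averaging the Cameron-Martin formula.}

\begin{prop}\label{prop:one}
There is a constant $L_0\ge1$ such that, if $L_0s\le\ep\le\eta$, then for every Borel set $A\subseteq\R^N$,
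\[
\PP(X_t\in A)\ge c\,e^{-C\ep^2/s^2}\,\ep^{-\nu}\lambda_\ep(A).
\]
\end{prop}

\begin{proof}
Since $\theta\mapsto I(k_\theta)$ is affine, we can choose $M\ge1$ such that the event
\[
\Omega_0\triangleq\Big\{\|\BB\|\le M,\ \max_{\theta\in\Theta}|I(k_\theta)|\le M\Big\}
\]
has probability at least $1/2$. Put $L_0\triangleq M/\eta$ and $L\triangleq\ep/s\ge L_0$. Apply (F1), and then (F3) with the shift $Lk_\theta$. Since $s(\BB+Lk_\theta)=\ep(L^{-1}\BB+k_\theta)$, we obtain for each $\theta\in\Theta$
\[
\PP(X_t\in A)\ge e^{-ML-a^2L^2/2}\ \E\Big[\mathbf 1_{\Omega_0}\,\mathbf 1_A\Big(\Phi\big(x;\ep(L^{-1}\BB+k_\theta)\big)\Big)\Big].
\]
Integration over $\Theta$ gives
\[
|\Theta|\,\PP(X_t\in A)\ge e^{-CL^2}\,\E\big[\mathbf 1_{\Omega_0}\,\mu_{\ep,L^{-1}\BB}(A)\big].
\]
On $\Omega_0$ we have $\|L^{-1}\BB\|\le\eta$, so the claim follows from the lower bound in Corollary \ref{cor:measures}.
\end{proof}

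\subsection{Step two: carrying mass to the target point.}

\begin{prop}\label{prop:two}
If $a(s+d(x,y))\le\ep\le\eta$, then
\[
\liminf_{r\downarrow0}\frac{\lambda_{8\ep}(\ball(y,r))}{r^N}\ge\frac{c\,s^\nu}{|B_d(x,s)|}.
\]
\end{prop}

\begin{proof}
The measure $\lambda_{s/a}$ has total mass $(s/a)^\nu|Q_1|$ and is carried by the compact set $K\triangleq F_x(Q_{s/a})$. By Lemma \ref{lem:ballbox}, we have $K\subseteq B_d(x,s)$. Fix $r>0$, and let $K_r$ be the open Euclidean $r$-neighborhood of $K$. By Fubini's theorem,
\[
\int_{K_r}\lambda_{s/a}(\ball(z',r))\,dz'=(s/a)^\nu|Q_1|\,|\ball(0,r)| .
\]
Choose $z'\in K_r$ at which the integrand is at least its average, and then $z\in K$ with $|z-z'|<r$. Since $s/a\le\ep$, we get
\begin{equation}\label{eq:pigeon}
\lambda_\ep(\ball(z,2r))\ge\lambda_{s/a}(\ball(z',r))\ge\frac{c\,s^\nu r^N}{|K_r|}.
\end{equation}

Next we move from $z$ to $y$. Pick $h_1,h_2\in\bch$ with
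\[
\Phi(x;h_1)=z,\quad\|h_1\|_{\bch}<s,\qquad\Phi(x;h_2)=y,\quad\|h_2\|_{\bch}<s+d(x,y).
\]
Let $h$ be the reversal of $h_1$ followed by $h_2$. We do not need $h$ to belong to $\bch$. We have $\Phi(z;h)=y$, and by (F2) and \eqref{eq:a},
\[
\|h\|\le2C_*(s+d(x,y))\le\eta\ep\le1 .
\]
By (R2), the map $\Phi(\cdot\,;h)$ is $\Lambda$-Lipschitz, with $\Lambda$ depending only on the vector fields. It therefore sends $\ball(z,2r)$ into $\ball(y,2\Lambda r)$. In view of \eqref{eq:append}, this implies
\[
\mu_{\ep,\ep^{-1}\hat h}(\ball(y,2\Lambda r))\ge\mu_{\ep,0}(\ball(z,2r)).
\]
Since $\|\ep^{-1}\hat h\|\le\eta$, Corollary \ref{cor:measures} applies to both sides. Combined with \eqref{eq:pigeon}, it gives
\[
\lambda_{8\ep}(\ball(y,2\Lambda r))\ge4^{-m}\lambda_\ep(\ball(z,2r))\ge\frac{c\,s^\nu r^N}{|K_r|}.
\]
As $r\downarrow0$, the volume $|K_r|$ decreases to $|K|\le|B_d(x,s)|$, and the claim follows.
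\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:density}.}

Set $b\triangleq\max(a,L_0)$ and $\tau_0\triangleq\eta/(16b)$. Suppose that $s\le\tau_0$ and $d(x,y)\le\tau_0$, and let
\[
\ep\triangleq b\,(s+d(x,y)).
\]
Then $L_0s\le8\ep\le\eta$. Hence Proposition \ref{prop:one} applies with $8\ep$, and Proposition \ref{prop:two} applies with $\ep$. By the continuity of the density,
\[
p(t,x,y)=\lim_{r\downarrow0}\frac{\PP(X_t\in\ball(y,r))}{|\ball(y,r)|}
\ge c\,e^{-C\ep^2/s^2}\Big(\frac s\ep\Big)^{\nu}\frac1{|B_d(x,s)|}.
\]
Since $\ep\ge s$, we have $(s/\ep)^\nu\ge e^{-\nu\ep^2/s^2}$. Moreover, $\ep^2/s^2\le2b^2(1+d(x,y)^2/s^2)$. This proves \eqref{eq:gauss}, and \eqref{eq:local} is a special case. \qed

\begin{rem}
The existence of a density was used only in the last display. Without it, the argument bounds $\liminf_{r\downarrow0}\PP(X_t\in\ball(y,r))/|\ball(y,r)|$ from below by the right hand side of \eqref{eq:gauss}.
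\end{rem}

\subsection{Proof of Theorem \ref{thm:positive}.}

This part is not needed for the preceding results, and constants may now depend on $t,x,y$.

Cut the segment $[x,y]$ into pieces shorter than $\kappa$. By \eqref{eq:g} and Lemma \ref{lem:ballbox}, the endpoints of each piece are joined by a control of the form $\eta k_\theta$. Concatenating these controls gives a smooth path $h$, vanishing near time $0$, with $\Phi(x;h)=y$. For $\theta\in\Theta$ put
\[
\tilde k_\theta\triangleq\eta k_\theta+\hat h,\qquad f_\w(\theta)\triangleq\Phi(x;\w+\tilde k_\theta).
\]
By \eqref{eq:append} and \eqref{eq:factor}, we have $f_0(0)=y$ and $f_0(\theta)=\Phi(F_x(\delta_\eta\phi(\theta));h)$. Differentiating the second identity of Lemma \ref{lem:absorb} in $\zeta$ shows that $F_x$ is a submersion on $\{|v|\le r_0\}$. This set contains $\delta_\eta\phi(0)$. Hence $J\triangleq Df_0(0)$ is surjective, and has a right inverse $J^+$. Define
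\[
\phi_\w(\theta)\triangleq\theta+J^+\big(f_\w(\theta)-y-J\theta\big),\qquad\text{so that}\qquad f_\w=y+J\phi_\w .
\]
We have $\phi_0(0)=0$ and $D\phi_0(0)=\Id$. By Lemma \ref{lem:smooth}, $\phi_\w\to\phi_0$ in $C^1(\Theta)$ as $\|\w\|\to0$. There are thus $\rho\in(0,1]$ and $\sigma>0$ such that Lemma \ref{lem:ift} applies to $\phi_\w$ whenever $\|\w\|\le\sigma$. For these $\w$ and all $r\le1$,
\begin{equation}\label{eq:pos}
\big|\{\theta\in\Theta:f_\w(\theta)\in\ball(y,r)\}\big|\ge2^{-m}\big|\{v\in\g:|v|\le\rho,\ |Jv|<r\}\big|\ge c\,r^N .
\end{equation}

By (F4), the event $\{\|s\BB\|\le\sigma,\ \max_\Theta|I(\tilde k_\theta)|\le M\}$ has positive probability for large $M$. As in Proposition \ref{prop:one}, apply (F3) with the shifts $s^{-1}\tilde k_\theta$, restrict to this event, and integrate over $\Theta$. By \eqref{eq:pos} with $\w=s\BB$, we obtain $\PP(X_t\in\ball(y,r))\ge c\,r^N$ for all $r\le1$. Therefore $p(t,x,y)>0$. \qed

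\end{document}
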